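\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{observation}[theorem]{Observation}
\numberwithin{equation}{section}

\begin{document}

\title{Resolving the saturated Newton polytope conjecture\\ for claw-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Adve, Robichaux and Yong, combining conjectures of Gasharov--Stanley and of Monical, predicted that the chromatic symmetric function of a claw-free graph has a saturated Newton polytope in any finite number of variables. We disprove this with two infinite families. The first fails in three variables, which is the fewest possible. The second consists of line graphs of trees, which are Schur-positive, and has lattice points in its Newton polytopes arbitrarily far from every exponent vector. A third family, of line graphs of bipartite graphs of arbitrarily large girth, is saturated but not Schur-positive. Thus saturation and Schur-positivity are independent for claw-free graphs, and the Gasharov--Stanley conjecture cannot be repaired by excluding finitely many Schur-negative induced subgraphs.
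\end{abstract}

\section{Introduction}\label{sec:intro}

The chromatic symmetric function $X_G$ was introduced by Stanley \cite{Stan95} in 1995, and much of its study has concerned claw-free graphs. For incomparability graphs of $(\mathbf{3}+\mathbf{1})$-free posets, Gasharov \cite{Gash} proved that $X_G$ is Schur-positive and Hikita \cite{Hikita} proved that it is $e$-positive. Stanley \cite{Stan98} recorded the conjecture, which he credited to Gasharov, that $X_G$ is Schur-positive for all claw-free $G$.

Saturated Newton polytopes were studied systematically by Monical, Tokcan and Yong \cite{MTY}. A polynomial has this property if every lattice point in the convex hull of its exponent vectors is itself an exponent vector. Monical \cite{Monical} conjectured that Schur-positive chromatic symmetric functions have the property. Adve, Robichaux and Yong \cite{ARY} combined the two conjectures into the following one.
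\begin{quote}
\emph{If $G$ is claw-free, then $X_G(x_1,\ldots,x_k)$ has a saturated Newton polytope for every $k$.}
\end{quote}
Matherne, Morales and Selover \cite{MMS} proved this for incomparability graphs of $(\mathbf{3}+\mathbf{1})$-free posets, and showed that the stronger property of M-convexity can fail for claw-free graphs. For line graphs the conjecture concerns the possible sizes of the colour classes in an edge colouring, a subject going back to Folkman and Fulkerson \cite{FF}.

In 2026 Matherne and Morales \cite{MM} and Prajapati \cite{Praj} found claw-free graphs on 12 vertices that are not Schur-positive. Wang, Zhang and Zhao \cite{WZZ} extended small counterexamples to two infinite families. Matherne and Morales also report a counterexample to Monical's conjecture. To our knowledge, however, no claw-free graph with an unsaturated Newton polytope was known, nor was it known whether there are infinitely many minimal claw-free graphs that are not Schur-positive.

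In this paper we disprove the displayed conjecture, even for Schur-positive claw-free graphs, and we show that there are infinitely many such minimal graphs. Our approach to the second result is in the spirit of Dahlberg, Foley and van Willigenburg \cite{DFvW}, who separated $e$-positivity from conditions on the claw. They chose a coefficient to which only a short list of terms can contribute, and followed it while a small graph was stretched into an infinite family. Their coefficients were indexed by rectangles, and their list came from coarsening partitions. We follow a rectangular coefficient in Section~\ref{sec:spliced}. Elsewhere we work on a face of the Newton polytope.

Section~\ref{sec:background} collects the facts we need. In Section~\ref{sec:independence} we show that every combination of saturation and Schur-positivity occurs for infinitely many connected claw-free graphs. This is Theorem~\ref{the:independence}, and it is summarized in Table~\ref{tab:families}. In Section~\ref{sec:garlands} we introduce the garlands, whose line graphs disprove the conjecture in three variables by Theorem~\ref{the:garland}. In Section~\ref{sec:candelabra} we introduce trees called candelabra, which give Schur-positive counterexamples in Theorem~\ref{the:candelabra} and an NP-completeness result in Corollary~\ref{cor:np}. Lastly, Section~\ref{sec:spliced} treats the spliced squares, and the result on minimal graphs is Corollary~\ref{cor:minimal}.

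\begin{table}[h]
\begin{center}
\begin{tabular}{|c|c|c|}
\hline
Schur-positive & saturated & line graphs of\\
\hline\hline
yes & yes & stars\\ \hline
yes & no & candelabra $CA_r$, $r\geq 2$ even\\ \hline
no & yes & spliced squares $SQ_R$\\ \hline
no & no & a spliced square joined to a garland\\ \hline
\end{tabular}
\end{center}
\caption{Four infinite families of connected claw-free graphs.}
\label{tab:families}
\end{table}

\section{Background}\label{sec:background}

We write $[k]=\{1,\ldots,k\}$. For partitions $\lambda,\mu$ of the same integer, $\lambda$ \emph{dominates} $\mu$ if $\lambda_1+\cdots+\lambda_j\geq\mu_1+\cdots+\mu_j$ for all $j$. We denote the monomial, elementary and Schur symmetric functions by $m_\lambda$, $e_\lambda$ and $s_\lambda$, and the coefficient of $s_\lambda$ in $f$ by $[s_\lambda]f$. We call $f$ \emph{Schur-positive} if all these coefficients are non-negative, and \emph{Schur-negative} otherwise. Two standard facts will be used \cite[Chapter 7]{ECII}.
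\begin{enumerate}
\item[(S1)] In $k$ variables, the $s_\lambda$ with at most $k$ parts form a basis of the symmetric polynomials and the other $s_\lambda$ vanish. Multiplying $s_\lambda$ by $e_k$ adds 1 to each of $\lambda_1,\ldots,\lambda_k$.
\item[(S2)] Setting some variables of a Schur-positive polynomial equal to 1 leaves a Schur-positive polynomial in the remaining variables.
\end{enumerate}

\begin{definition}\cite{Stan95}
The \emph{chromatic symmetric function} of a finite graph $G$ is
$$X_G=\sum_\kappa\prod_{v\in V(G)}x_{\kappa(v)},$$
where $\kappa$ runs over the proper colourings $V(G)\to\{1,2,\ldots\}$.
\end{definition}

The \emph{support} of a polynomial is its set of exponent vectors, and its \emph{Newton polytope} is the convex hull of the support. A lattice point of the Newton polytope that is not in the support is a \emph{hole}. We call $G$ \emph{saturated} if $X_G(x_1,\ldots,x_k)$ has no hole for any $k$, and \emph{Schur-positive} if $X_G$ is. A hole in $k$ variables gives a hole in any larger number of variables, by appending zeros.

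A graph is \emph{claw-free} if it has no induced $K_{1,3}$. Every line graph $L(H)$ is claw-free, and we abbreviate
$$Y_H^k=X_{L(H)}(x_1,\ldots,x_k).$$
A \emph{$k$-colouring} of $H$ will mean a proper colouring of its edges with colours from $[k]$. Its \emph{type} is $(N_1,\ldots,N_k)$, where $N_i$ is the number of edges of colour $i$. The support of $Y_H^k$ is therefore the set of types of $k$-colourings.

\begin{lemma}\label{lem:nice}\cite[Proposition 1.6]{Stan98}
Let $G$ be claw-free. If $[m_\lambda]X_G\neq0$ and $\lambda$ dominates $\mu$, then $[m_\mu]X_G\neq0$.
\end{lemma}

\begin{lemma}\label{lem:top}
Let $G$ be claw-free. If one partition $\lambda$ in the support of $X_G(x_1,\ldots,x_k)$ dominates all the others, then this polynomial has no hole. In particular, there is never a hole when $k\leq2$.
\end{lemma}

\begin{proof}
Any $j$ coordinates of a point of the support sum to at most $\lambda_1+\cdots+\lambda_j$, and this passes to the convex hull. So every lattice point of the Newton polytope, once sorted, is dominated by $\lambda$, and Lemma~\ref{lem:nice} applies. For the last claim, dominance totally orders the partitions of an integer into at most two parts.
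\end{proof}

To find holes we will work on a face of the Newton polytope.

\begin{observation}\label{obs:face}
Suppose that a linear function $\phi$ has maximum $c$ on the support of $Y_H^k$. To decide whether a point $\alpha$ with $\phi(\alpha)=c$ is in the support, it is enough to examine the colourings that maximize $\phi$.
\end{observation}

Our source of Schur-positive graphs is the next lemma. The result and the group algebra method are due to Pawlowski \cite{Paw}, and we include a proof for completeness.

\begin{lemma}\label{lem:forest}
The line graph of a forest is Schur-positive.
\end{lemma}

\begin{proof}
Let $H$ be a forest with edge set $E$ and bipartition $(U,W)$, and let $k=|E|$. Let $S_U$ be the group of permutations of $E$ that preserve the endpoint in $U$ of every edge, and put $A_U=\sum_{\sigma\in S_U}\operatorname{sgn}(\sigma)\sigma$. Define $A_W$ likewise. Both act on $(\mathbb{C}^k)^{\otimes E}$, whose standard basis is indexed by the maps $\kappa:E\to[k]$. For $g=\operatorname{diag}(x_1,\ldots,x_k)$ we have
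$$\operatorname{tr}(g^{\otimes E}A_UA_W)=\sum_{\kappa,\kappa'}(A_U)_{\kappa\kappa'}(A_W)_{\kappa'\kappa}\prod_{\epsilon\in E}x_{\kappa(\epsilon)}.$$

A term vanishes unless $\kappa$ and $\kappa'$ are both proper and use the same set of colours at every vertex. In that case each colour gives two matchings that cover the same vertices. Their symmetric difference is a union of cycles, so it is empty. Hence $\kappa=\kappa'$, both matrix entries equal 1, and the trace is $Y_H^k$.

By Schur--Weyl duality, $[s_\lambda]X_{L(H)}$ is therefore the trace of $A_UA_W$ in the irreducible representation of the symmetric group indexed by $\lambda$. Take this representation to be unitary. Then $A_U$ is self-adjoint and $A_U^2=|S_U|A_U$, so $A_U$ is positive semidefinite, and so is $A_W$. The trace of their product is thus non-negative.
\end{proof}

\section{Independence of saturation and Schur-positivity}\label{sec:independence}

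We state the overall picture first. Its proof draws on Sections~\ref{sec:garlands}--\ref{sec:spliced}, which do not depend on it.

\begin{theorem}\label{the:independence}
Each of the four combinations of Schur-positive or not, and saturated or not, holds for infinitely many line graphs of connected bipartite graphs.
\end{theorem}

\begin{proof}
\emph{Schur-positive, saturated:} The line graph of a star with $n$ edges is $K_n$, and $X_{K_n}=n!\,s_{(1^n)}$ has no holes by Lemma~\ref{lem:top}.

\emph{Schur-positive, not saturated:} These are provided by Theorem~\ref{the:candelabra}.

\emph{Not Schur-positive, saturated:} These are provided by Theorem~\ref{the:spliced}.

\emph{Not Schur-positive, not saturated:} Take a spliced square $Q$ from Section~\ref{sec:spliced} and a garland $GA_n$ from Section~\ref{sec:garlands}. Identify a vertex $a$ of degree 4 in $Q$ with a vertex of $GA_n$. Let $Z$ be the set of the other vertices of $GA_n$, and attach four new pendant edges at each vertex of $Z$. The resulting graph $H$ is connected and bipartite.

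Every edge outside $Q$ meets $Z$, so a 7-colouring of $H$ has at most $|E(Q)|+4|Z|$ edges with colours in $[4]$. Suppose equality holds. Then $Q$ is coloured from $[4]$, which uses up these colours at $a$. Also no edge with both ends in $Z$ has a colour in $[4]$. Hence $GA_n$ is coloured from $\{5,6,7\}$ and the new pendant edges from $[4]$. It follows that the part of $Y_H^7$ of highest degree in $x_1,\ldots,x_4$ is
$$Y_Q^4\cdot(24x_1x_2x_3x_4)^{|Z|}\cdot X_{L(GA_n)}(x_5,x_6,x_7).$$
The last factor has a hole by Theorem~\ref{the:garland}, so $Y_H^7$ has one by Observation~\ref{obs:face}. Setting $x_5=x_6=x_7=1$ turns the display into a positive multiple of $e_4^{|Z|}Y_Q^4$, which is Schur-negative by Lemma~\ref{lem:splice} and (S1). By (S2), $L(H)$ is not Schur-positive.
\end{proof}

\section{Garland graphs}\label{sec:garlands}

Our first counterexamples use the smallest number of variables allowed by Lemma~\ref{lem:top}.

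The \emph{garland} $GA_n$, where $n\geq2$, is built from a cycle $v_0v_1\cdots v_{6n-1}$. For $0\leq j<n$ attach one pendant edge at each of $v_{6j+1}$ and $v_{6j+2}$. For $0\leq i<2n$ attach an \emph{ornament} at $v_{3i}$. This consists of a new vertex $w_i$, an edge $v_{3i}w_i$ called the \emph{stem}, and two new paths of two edges each that start at $w_i$.

The vertices $v_{3i}$ divide the cycle into $2n$ \emph{arcs} of three edges. These alternate between \emph{leafy} arcs, which carry the pendant edges, and \emph{bare} arcs. The graph $GA_n$ is bipartite, has maximum degree 3, and has $18n$ edges.

We will maximize $N_1-N_3$. This is the same as minimizing the sum of the colours, and in that setting small attached gadgets are a familiar way to favour certain colours \cite{Marx}.

\begin{lemma}\label{lem:garland}
Every 3-colouring of $GA_n$ has $N_1-N_3\leq5n$. The types attaining equality are exactly
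$$(8n,7n,3n)\quad\text{and}\quad(9n,5n,4n).$$
\end{lemma}

\begin{proof}
Give the colours $1,2,3$ the values $1,0,-1$, and let the \emph{score} of a vertex be the sum of the values of its edges. The scores add up to $2(N_1-N_3)$, and each vertex of degree 3 scores 0. The remaining vertices are of three kinds.

First, each of the $2n$ leaves on leafy arcs scores at most 1, with equality exactly when its edge has colour 1.

Second, each of the $2n$ inner vertices of bare arcs scores at most 1, with equality exactly when its edges have colours 1 and 2.

Third, consider a path in an ornament, with its colours read outwards from $w_i$. Its two vertices other than $w_i$ have the following total score.
$$\begin{array}{c|cccccc}
\text{colours}&(1,2)&(1,3)&(2,1)&(2,3)&(3,1)&(3,2)\\ \hline
\text{score}&1&-1&2&-2&1&-1
\end{array}$$
The two paths begin with different colours, so each of the $2n$ ornaments scores at most 3. Equality holds in two cases. Either the paths are coloured $(2,1)$ and $(1,2)$ and the stem has colour 3, or they are coloured $(2,1)$ and $(3,1)$ and the stem has colour 1.

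Adding these bounds gives $2(N_1-N_3)\leq2n+2n+6n=10n$.

Now suppose that equality holds. Each leafy arc is then coloured $(2,3,2)$ or $(3,2,3)$, each bare arc is coloured $(1,2,1)$ or $(2,1,2)$, and no stem has colour 2. So at each $v_{3i}$ exactly one of the two arcs ends in colour 2. The colouring of one arc therefore determines that of the next, and going around the cycle leaves two possibilities.

In the first, all leafy arcs are $(2,3,2)$, all bare arcs are $(1,2,1)$ and all stems have colour 3. Counting the cycle, the pendant edges on it and the ornaments in turn, the type is
$$n(2,3,1)+n(2,0,0)+2n(2,2,1)=(8n,7n,3n).$$
In the second, all leafy arcs are $(3,2,3)$, all bare arcs are $(2,1,2)$ and all stems have colour 1. The type is
$$n(1,3,2)+n(2,0,0)+2n(3,1,1)=(9n,5n,4n).$$
Both colourings are proper, so both types occur.
\end{proof}

\begin{theorem}\label{the:garland}
For $n\geq2$ the claw-free graph $L(GA_n)$ is not saturated. In particular,
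$$(8n+j,\,7n-2j,\,3n+j)$$
is a hole of $Y^3_{GA_n}$ for every $0<j<n$.
\end{theorem}

\begin{proof}
These points lie strictly between the two types in Lemma~\ref{lem:garland} and satisfy $N_1-N_3=5n$. Now apply that lemma and Observation~\ref{obs:face}.
\end{proof}

\begin{example}
The graph $L(GA_2)$ has 36 vertices. Its chromatic symmetric function contains $x_1^{16}x_2^{14}x_3^{6}$ and $x_1^{18}x_2^{10}x_3^{8}$, but not $x_1^{17}x_2^{12}x_3^{7}$.
\end{example}

\section{Candelabra}\label{sec:candelabra}

The cycle in a garland is what forces all of its arcs to make the same choice. In this section we obtain holes without cycles, so that Lemma~\ref{lem:forest} applies, at the price of using more colours.

Let $d\geq2$ and let $D_1,\ldots,D_{d-1}$ be subsets of $[d]$. For $i\in[d]$ and $j\in[d-1]$ put
$$\delta_{ij}=\begin{cases}j&\text{if }i\in D_j,\\ j+1&\text{otherwise.}\end{cases}$$
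The \emph{candelabrum} of these sets is the following tree. Its root $o$ has children $u_1,\ldots,u_d$. Each $u_i$ has children $v_{i1},\ldots,v_{i,d-1}$. Each $v_{ij}$ has $\delta_{ij}-1$ children, all leaves, so that its degree is $\delta_{ij}$.

For $0\leq k\leq d$ put
$$C_k=k+\sum_{i,j}\min(\delta_{ij},k).$$
Then $C_d$ is the number of edges. The \emph{losses} of a vector $(N_1,\ldots,N_d)$ with sum $C_d$ are the numbers
$$\ell_k=C_k-(N_1+\cdots+N_k).$$
They determine the vector, and $\ell_0=\ell_d=0$. The losses of a $d$-colouring are those of its type. Given a $d$-colouring, let $I_k$ be the set of $i$ for which $ou_i$ has colour at most $k$, so that $|I_k|=k$.

\begin{lemma}\label{lem:loss}
Every $d$-colouring of the candelabrum satisfies
$$\ell_k\geq|I_k\cap D_k|\qquad(1\leq k\leq d-1).$$
Moreover, every proper colouring of the edges at $o$ by $[d]$ extends to a $d$-colouring with equality for all $k$.
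\end{lemma}

\begin{proof}
Let $n_k(v)$ count the edges at $v$ of colour at most $k$. Each edge contains exactly one of the vertices $o$ and $v_{ij}$, and $n_k(o)=k$. Hence
$$\ell_k=\sum_{i,j}\bigl(\min(\delta_{ij},k)-n_k(v_{ij})\bigr),$$
and every term is non-negative.

Let $i\in I_k\cap D_k$. Then $v_{i1},\ldots,v_{ik}$ all have degree at most $k$. The edge $ou_i$ already uses a colour from $[k]$ at $u_i$, so one of $u_iv_{i1},\ldots,u_iv_{ik}$ has colour greater than $k$. The corresponding term is at least 1, which proves the inequality.

For the extension, suppose that $ou_i$ has colour $c$. Give $u_iv_{ij}$ the colour $j$ if $j<c$, and the colour $j+1$ if $j\geq c$. Give the other edges at $v_{ij}$ the smallest available colours. The set of colours at $v_{ij}$ is then $[\delta_{ij}]$, unless $i\in D_j$ and $c\leq j$, that is, unless $i\in I_j\cap D_j$. In that case the set is $[j-1]\cup\{j+1\}$, which contributes 1 to $\ell_j$ and 0 to every other loss.
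\end{proof}

We now choose the sets $D_k$. Let $1\leq r<q$, and let $\mathcal{B}=(B_1,\ldots,B_t)$ be a non-empty list of subsets of $[q]$. Put $d=q+t$ and
$$D_r=\{q+1,\ldots,d\},\qquad D_{r+j}=B_j\quad(1\leq j\leq t),$$
with all other $D_k$ empty. Denote the resulting candelabrum by $CA(\mathcal{B},r)$.

\begin{lemma}\label{lem:encode}
The following hold for $CA(\mathcal{B},r)$.
\begin{enumerate}
\item For each $r$-subset $I$ of $[q]$ there is a $d$-colouring with $\ell_{r+j}=|I\cap B_j|$ for $1\leq j\leq t$, and with all other losses zero.
\item For each $d$-colouring there is a set $J\subseteq[q]$ with $r-\ell_r\leq|J|\leq r$ and $|J\cap B_j|\leq\ell_{r+j}$ for $1\leq j\leq t$.
\end{enumerate}
\end{lemma}

\begin{proof}
For the first part, assign the colours $1,\ldots,d$ in order to the edges $ou_i$, taking first $i\in I$, then $i=q+1,\ldots,d$, and then the remaining $i$. We get $I_r\cap D_r=\emptyset$ and $I_{r+j}\cap B_j=I\cap B_j$, so Lemma~\ref{lem:loss} supplies the colouring.

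For the second part, take $J=I_r\cap[q]$. Lemma~\ref{lem:loss} gives $r-|J|=|I_r\cap D_r|\leq\ell_r$. Since $J\subseteq I_{r+j}$, it also gives $|J\cap B_j|\leq\ell_{r+j}$.
\end{proof}

For even $r\geq2$, let $CA_r$ be the tree $CA(\mathcal{B},r)$ in which $q=2r$ and $\mathcal{B}$ lists all $r$-subsets of $[2r]$ in lexicographic order. Thus $d=2r+\binom{2r}{r}$.

\begin{lemma}\label{lem:deep}
The Newton polytope of $Y^d_{CA_r}$ contains a lattice point $\alpha$ such that $\sum_k|\alpha_k-\beta_k|\geq r/2$ for every $\beta$ in the support.
\end{lemma}

\begin{proof}
Apply the first part of Lemma~\ref{lem:encode} to $[r]$ and to its complement in $[2r]$. Let $\alpha$ be the average of the two resulting types. Its losses are $r/2$ at $r+1,\ldots,r+t$ and zero elsewhere. As $r$ is even, $\alpha$ is a lattice point.

Now take a $d$-colouring with type $\beta$ and losses $\ell_k$, and let $J$ be given by the second part of Lemma~\ref{lem:encode}. Since $|J|\leq r$, we have $J\subseteq B_j$ for some $j$. Hence
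$$\ell_r+\ell_{r+j}\geq(r-|J|)+|J|=r,$$
so $\ell_r\geq r/4$ or $\ell_{r+j}\geq3r/4$. In either case some partial sum of $\alpha$ exceeds the corresponding partial sum of $\beta$ by at least $r/4$. The two vectors have the same total, and the bound follows.
\end{proof}

\begin{theorem}\label{the:candelabra}
For every even $r\geq2$ the graph $L(CA_r)$ is claw-free and Schur-positive, but not saturated. The distance from a hole to the support is unbounded over this family.
\end{theorem}

\begin{proof}
Combine Lemmas~\ref{lem:forest} and \ref{lem:deep}.
\end{proof}

\begin{example}
The tree $CA_2$ has 532 edges and $d=10$. The two types in the proof of Lemma~\ref{lem:deep} are
\begin{gather*}
(91,91,73,70,59,49,39,30,19,11),\\
(91,91,75,68,59,49,39,28,21,11),
\end{gather*}
and their midpoint $(91,91,74,69,59,49,39,29,20,11)$ is a hole.
\end{example}

The interest in saturation in \cite{ARY} came from the problem of deciding whether a coefficient vanishes. For line graphs in general this is hard, by Holyer's theorem on edge colouring \cite{Holyer}. Candelabra show that it remains hard for a Schur-positive class.

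\begin{corollary}\label{cor:np}
Given a tree $T$ and a partition $\alpha$, it is NP-complete to decide whether $[m_\alpha]X_{L(T)}\neq0$. This holds even when $T$ has radius at most 3.
\end{corollary}

\begin{proof}
A colouring of type $\alpha$ is a certificate. For hardness we reduce from the independent set problem. Let $F$ be a graph on $[q]$ with edges $B_1,\ldots,B_t$, where $t\geq1$, and let $1\leq r<q$. The tree $T=CA(\mathcal{B},r)$ has $O(d^3)$ edges. Let $\alpha$ be the vector whose losses $b_k$ are 1 for $r<k\leq r+t$ and 0 otherwise. For $1\leq k\leq d-1$ we have
$$\alpha_k-\alpha_{k+1}=\#\{(i,j):\delta_{ij}=k\}+b_{k-1}-2b_k+b_{k+1}\geq|D_k|-2b_k\geq0.$$
Also $\alpha_d\geq1$, so $\alpha$ is a partition.

If $\alpha$ is the type of a colouring, then the set $J$ in Lemma~\ref{lem:encode} is an independent $r$-set of $F$. Conversely, by the same lemma an independent $r$-set gives a colouring with $\ell_k\leq b_k$ for all $k$. Its type, once sorted, dominates $\alpha$, so $[m_\alpha]X_{L(T)}\neq0$ by Lemma~\ref{lem:nice}.
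\end{proof}

\section{Spliced squares}\label{sec:spliced}

It remains to find graphs that are saturated but not Schur-positive. We start from the 12-vertex graph of \cite{MM,Praj} and stretch it, keeping track of one rectangular coefficient.

Let $SQ$ be the following multigraph. Take a 4-cycle $a,b,a',b'$. Join $a$ to a new vertex $c$ by two parallel edges, and join $a'$ to a new vertex $c'$ in the same way. Attach one pendant edge at each of $b,b',c,c'$. Then $SQ$ is bipartite. One side consists of $b,b',c,c'$, all of degree 3. The other consists of $a,a'$, of degree 4, and four leaves.

The graph $L(SQ)$ is the counterexample just mentioned, and the coefficient $[s_{(3^4)}]X_{L(SQ)}=-64$ is from \cite{Praj}. We need the whole expansion in four variables, so we derive it.

\begin{lemma}\label{lem:base}
We have $Y^4_{SQ}=4e_4^2f$, where
$$f=32m_{(2,2)}+80m_{(2,1,1)}+192m_{(1^4)}=32s_{(2,2)}+48s_{(2,1,1)}-16s_{(1^4)}.$$
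\end{lemma}

\begin{proof}
Let the edges $b'a,\,ab,\,ba',\,a'b'$ have colours $i_1,i_2,i_3,i_4$. The parallel edges at $a$ receive the two colours other than $i_1,i_2$, in either order. The pendant edge at $c$ must then have colour $i_1$ or $i_2$. The same reasoning applies at $a'$, and the eight edges at $a$ and $a'$ contribute $e_4^2$. Hence $Y^4_{SQ}=4e_4^2f$ with
$$f=\sum(x_{i_1}+x_{i_2})(x_{i_3}+x_{i_4})(e_1-x_{i_2}-x_{i_3})(e_1-x_{i_4}-x_{i_1}),$$
summed over the 84 proper colourings of the cycle.

For the 12 colourings that use two colours, the summand is $(x_1+x_2)^2(x_3+x_4)^2$ up to permuting the variables. Counted with multiplicity, its monomials of shapes $(2,2)$, $(2,1,1)$ and $(1^4)$ number 4, 8 and 4.

The other 72 colourings follow one of the patterns $1213$, $1232$ and $1234$. In each case the summand is $(x_1+x_2)(x_2+x_3)(x_3+x_4)(x_4+x_1)$ up to permuting the variables, and the corresponding numbers are 2, 12 and 2.

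The totals are 192, 960 and 192. Since $f$ is symmetric, and there are 6, 12 and 1 monomials of these shapes, we obtain the monomial expansion. The Schur expansion follows from $s_{(2,2)}=m_{(2,2)}+m_{(2,1,1)}+2m_{(1^4)}$ and $s_{(2,1,1)}=m_{(2,1,1)}+3m_{(1^4)}$.
\end{proof}

Let $R$ be a connected simple 4-regular bipartite graph with $h$ vertices on each side, and fix an edge $yz$ of $R$. To \emph{splice} an edge $uw$, delete it, add a new copy of $R-yz$, and add the edges $uz$ and $yw$. The \emph{spliced square} $SQ_R$ is obtained from $SQ$ by splicing all 12 of its edges.

Splicing keeps a graph bipartite, preserves the degrees of the old vertices, and adds $h$ vertices of degree 4 to each side. The graph $SQ_R$ is simple. It is connected, since $R$ has even degrees and so has no bridge. Each cycle of $SQ_R$ either lies in a copy of $R-yz$ or crosses one from $z$ to $y$. Hence the girth of $SQ_R$ is at least that of $R$.

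Let $M$ be the number of 4-colourings of $R$, which is positive by K\"onig's edge colouring theorem. The next proof uses the standard device of counting each colour across an edge cut.

\begin{lemma}\label{lem:splice}
We have $Y^4_{SQ_R}=4(M/4)^{12}e_4^{12h+2}f$. In particular,
$$[s_{((12h+3)^4)}]X_{L(SQ_R)}=-64(M/4)^{12}<0.$$
\end{lemma}

\begin{proof}
Consider a 4-colouring of a graph in which $uw$ has been spliced. Every colour appears at every vertex of the copy of $R-yz$. Count the edges of colour $i$ inside this copy from each side. From the side of $y$ we get $h-1$ if $yw$ has colour $i$, and $h$ otherwise. From the side of $z$ we get the same with $uz$ in place of $yw$. Hence $uz$ and $yw$ have the same colour.

If this colour is $i$, then the colourings of the copy correspond to the 4-colourings of $R$ in which $yz$ has colour $i$. There are $M/4$ of these. For each one, the new edges contribute $e_4^hx_i$ in place of the $x_i$ contributed by $uw$. So each splice multiplies $Y^4$ by $(M/4)e_4^h$. Now apply Lemma~\ref{lem:base} and (S1).
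\end{proof}

\begin{lemma}\label{lem:sat}
The graph $L(SQ_R)$ is saturated.
\end{lemma}

\begin{proof}
With at most three colours there are no colourings, so suppose there are at least four. Put $p=12h$ and $\lambda=(p+4,p+4,p+2,p+2)$. By Lemma~\ref{lem:splice} and the term $m_{(2,2)}$ of $f$, some colouring has type $\lambda$.

One side of $SQ_R$ has $p+4$ vertices. So one colour is used at most $p+4$ times, and two colours at most $2p+8$ times. The other side consists of $p+2$ vertices of degree 4 and four leaves, so three colours are used at most $3p+10$ times. There are $4p+12$ edges in total. Thus $\lambda$ dominates every sorted type, and Lemma~\ref{lem:top} applies.
\end{proof}

\begin{theorem}\label{the:spliced}
For every $g$ there is a connected simple bipartite graph of maximum degree 4 and girth at least $g$ whose line graph is saturated but not Schur-positive.
\end{theorem}

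\begin{proof}
There is a 4-regular graph of girth at least $\max(g,3)$ by Erd\H{o}s and Sachs \cite{ES}. Let $R$ be a component of its bipartite double cover, and apply Lemmas~\ref{lem:splice} and \ref{lem:sat} to $SQ_R$.
\end{proof}

\begin{corollary}\label{cor:minimal}
Infinitely many claw-free graphs are Schur-negative while all of their proper induced subgraphs are Schur-positive. Consequently, for every finite list of Schur-negative graphs, some Schur-negative claw-free graph has no induced subgraph on the list.
\end{corollary}

\begin{proof}
Take $H$ from Theorem~\ref{the:spliced}, and choose a minimal Schur-negative induced subgraph of $L(H)$. It has the form $L(H')$ for a subgraph $H'$ of $H$. By Lemma~\ref{lem:forest}, $H'$ contains a cycle, so $L(H')$ has at least $g$ vertices. Since $g$ is arbitrary, there are infinitely many such graphs. For the second claim, take $g$ larger than the order of every graph on the list.
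\end{proof}

We close with two questions about three variables. Garlands have holes in three variables, but our smallest candelabrum with a hole uses ten. Is there a tree $T$ for which $Y_T^3$ has a hole? Secondly, Schur coefficients of claw-free graphs can be negative for partitions with four parts, even at large girth. Can they be negative for partitions with three parts?

\end{document}
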